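# Exponential conditional mixing for Anosov diffeomorphisms of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wormell proved that, for baker's maps with linear expansion, slices of the SRB measure converge exponentially fast to the SRB measure. She conjectured that convergence holds for an open dense set of slices for every analytic Anosov diffeomorphism of a surface. We extend her theorem to all smooth Anosov diffeomorphisms of surfaces and decide the conjecture. It holds, with an exponential rate, exactly when the supremal ratio of contraction to expansion exponents is less than 2. Otherwise it fails, but only because mass concentrates at tangencies.

## 1. Introduction

Let $f$ be a $C^\infty$ Anosov diffeomorphism of a closed surface, necessarily $M=\mathbb R^2/\mathbb Z^2$, and let $\rho$ be its SRB measure. Let $0$ be a regular value of $H\in C^\infty(M)$.

Following Wormell [W], the conditional measure on $\{H=0\}$ is a nonzero weak limit $\mu_H=\lim_{\delta\to0}c(\delta)^{-1}\mathbf 1_{\{|H|\le\delta\}}\rho$. *Conditional mixing* holds if this limit exists and $\int A\circ f^n\,B\,d\mu_H\to\rho(A)\mu_H(B)$ for smooth $A,B$. (Empty level sets are a vacuous case.) Its exponential form is
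$$\Big|\int A\circ f^n\,B\,d\mu_H-\rho(A)\mu_H(B)\Big|\le Ce^{-cn}\|A\|_{C^\alpha}\|B\|_{C^\alpha}.\tag{1}$$

### Previous results

Wormell proved (1) for maps $(x,y)\mapsto(kx \bmod 1,\,v_{\lceil kx\rceil}(y))$. Her theorem requires a curve transverse to both axes, a nonlinearity condition, and sufficiently large Hölder exponents. She also treated transverse slices of conservative Anosov maps, where $\mu_H$ is smooth.

Her proof uses Fourier decay. The later results [ARW, BS, BB, ACWW] can be inserted into it to allow more contractions $v_i$ and more curves. Fourier decay is also known for nonlinear area-preserving Axiom A maps [Le] and for certain skew products [LR]. However, passing from Fourier decay to (1) requires the expansion to be linear.

Related effective equidistribution theorems concern homogeneous spaces [BHZ] and nearly conservative random walks [BZ]. To my knowledge, conditional mixing was not known for any dissipative Anosov map with nonlinear expansion, and the following was open.

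**Conjecture [W].** For every analytic Anosov diffeomorphism of a compact surface, conditional mixing holds for an open dense set of functions $H$ with no critical points on their zero set.

### New results

Let $e^u,e^s$ be unit vector fields spanning $E^u,E^s$. An *unstable* (or *stable*) *tangency* is a zero of $e^uH$ (or $e^sH$) on the curve $\{H=0\}$. It is *quadratic* if the zero is simple. Away from unstable tangencies, $\mu_H$ always exists with $c(\delta)=2\delta$.

For a point $z$ of period $k$ put
$$\kappa(z)=\frac{-\log\|Df^k|E^s(z)\|}{\log\|Df^k|E^u(z)\|},\qquad \kappa_+=\sup_z\kappa(z),\qquad \kappa_-=\inf_z\kappa(z).$$

**Theorem 1.** For every $f$ there is a $C^2$-open set $\mathcal U\subset C^\infty(M)$ such that every smooth function can be moved into $\mathcal U$ by adding an arbitrarily small trigonometric polynomial of degree one. For $H\in\mathcal U$ and every $\alpha\in(0,1]$, estimate (1) holds in each of the following cases.

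* (a) $\kappa_+<2$.
* (b) There is no unstable tangency, or $B$ vanishes on a fixed neighbourhood of the unstable tangencies.
* (c) $H$ is replaced by $H-t$, for Lebesgue almost every small $t$.

**Theorem 2.** Suppose $\kappa_+\ge2$ and $H\in\mathcal U$ has an unstable tangency. Then conditional mixing fails for $H-t$ for some arbitrarily small $t$. There are analytic $f$ with $\kappa_+>2$.

A contractible level curve always has an unstable tangency. Hence **the conclusion of the conjecture holds for $f$ if and only if $\kappa_+<2$**, whether $H$ ranges over smooth or analytic functions.

Call $f$ *virtually reversible* if a lift of a positive power of $f$ to a finite cover is $C^\infty$ conjugate to a lift of a negative power to a finite cover.

**Theorem 3.** If $f$ is not virtually reversible, then $\mathcal U$ can be taken to consist of all $H$ with regular value $0$ whose tangencies are quadratic. In particular, (1) holds for every transverse level curve. This applies whenever $\kappa_-\kappa_+\ne1$, and to a $C^\infty$-residual set of $f$.

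Section 6 shows that the conclusion of Theorem 3 can fail for reversible maps. Baker's maps are discontinuous, so Wormell's theorem is the model for these results and not formally a special case. Her conjecture on Lozi maps is not addressed.

### Method

We decompose the slice into cylinders and follow a martingale energy down the tree. Two cylinders cannot both fail to gain energy if the stable and unstable holonomies between them differ slightly. Counting then shows that almost every branch gains energy at a positive proportion of scales.

The cancellation is in the spirit of Dolgopyat [D1] and Dyatlov–Jin [DJ]. Templates modulo polynomials come from Tsujii–Zhang [TZ] and Eskin–Potrie–Zhang [EPZ]. The first step of Lemma 6 is modelled on Ratner's shearing argument [Ra]. The threshold $\kappa_+=2$ corresponds to stable dimension $1/2$, as in Ruelle's work on linear response [Ru].

## 2. Standard facts

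We use an adapted metric. We write $\zeta=\zeta^u+\zeta^s$ for tangent vectors, $J^u=|Dfe^u|$ and $J^s=|Dfe^s|$.

The bundles $E^u,E^s$ and the local holonomies are $C^{1+\text{Hölder}}$, and both foliations are minimal. There are Markov partitions with arbitrarily small rectangles. A bi-Hölder homeomorphism $h$ conjugates $f$ to a linear map $L$. See [KH, PR].

Fix narrow invariant cones. A *u-curve* is a smooth map $p$ from a neighbourhood of $[-1,1]$ to $M$ with $p'$ in the unstable cone. Its *bounds* are upper bounds for its derivatives, and lower bounds for $|p'|$ and for the size of the neighbourhood. We define *s-curves* likewise. In Sections 2–5, constants depend only on $f$ and such bounds unless indicated.

Let $m=m(s,\ell)\ge0$ be least with $\ell|(f^mp)'(s)|\ge1$. By bounded distortion, the *blow-ups* $x\mapsto f^mp(s+\ell x)$ are u-curves with uniform bounds. Put $v(s,\ell)=Df^m(\ell p'(s)^u)$. For an s-curve $q$, define blow-ups and $w(s,\ell)\in E^s$ in the same way using $f^{-1}$.

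**(F1) Affine parameters [KL].** There are smooth parametrisations $\Phi_v:\mathbb R\to M$ of the unstable leaves, continuous in $v\in E^u\setminus0$, with
$$\Phi_v'(0)=v,\qquad f\Phi_v=\Phi_{Dfv},\qquad \Phi_v(ax+b)=\Phi_{a\Phi_v'(b)}(x).$$
As $\ell\to0$, blow-ups are asymptotic to $\Phi_{v(s,\ell)}$ in $C^\infty_{\rm loc}$. Write $\Psi_w$ for the stable analogue.

The affine group thus acts minimally on the compact $C^1$ manifolds $X=(E^u\setminus0)/Df$ and $Y=(E^s\setminus0)/Df$.

**(F2) Equidistribution of curves [D2, GL].** If $\rho(A)=0$ and $\chi$ is compactly supported in the domain of a u-curve $p$, then
$$\Big|\int A(f^np(s))\chi(s)\,ds\Big|\le Ce^{-cn}\|A\|_{\rm Lip}\|\chi\|_{\rm Lip}.$$

**(F3) Transverse measures.** In a foliation box, $\rho$ has a positive Hölder density with respect to unstable length times a transverse measure. So a curve $q$ transverse to $E^u$ carries the measure
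$$\nu_q(E)=\lim_{t\to0}(2t)^{-1}\rho\Big(\bigcup_{s\in E}W^u_t(q(s))\Big).$$
We have $\nu_{f^{-1}q}=(J^u\circ f^{-1}q)\,\nu_q$, and local unstable holonomy changes these measures by a positive Hölder density.

Consequently, if $q$ is uniformly transverse and $f^{-k}q(I)$ has length $\asymp1$, then
$$\nu_q(I)\asymp\|Df^{-k}|E^u(q(s))\|,\qquad |I|\asymp\|Df^{-k}|E^s(q(s))\|^{-1}\qquad(s\in I).\tag{2}$$
In particular $\nu_q$ is doubling. Hence $\nu_q(J)\le C(|J|/|I|)^c\nu_q(I)$ for intervals $J\subset I$.

**(F4) Smooth bundles.** If $E^s$ is $C^\infty$, then the unstable coordinate $h^u$ of the lift of $h$ is a smooth submersion. Indeed, the return map of the stable foliation to a closed transversal has quadratic irrational rotation number, so it is smoothly conjugate to a rotation [Y]; see also [Gu]. In that case $\log J^u$ is cohomologous to a constant, and $h_*\rho$ is Lebesgue measure.

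Similarly, $h^s$ is a smooth submersion if $E^u$ is $C^\infty$. A bundle that is not $C^\infty$ is called *rough*.

**(F5) Regularity theorems.** A function that is uniformly $C^\infty$ along both foliations is $C^\infty$ [J]. A topological conjugacy between $C^\infty$ Anosov diffeomorphisms of 2-tori that preserves all periodic eigenvalues is a $C^\infty$ diffeomorphism [dlL].

## 3. The shape of holonomies

Fix $r\ge3$ so large that
$$\|Df^{-k}|E^s\|\,\|Df^{-k}|E^u\|^{r-2}\le 2^{-k}\qquad(k\ge0),\tag{3}$$
and so that the same holds for $f^{-1}$. Let $\mathcal P$ be the space of polynomials of degree less than $r$, and let $\equiv$ denote equality modulo $\mathcal P$.

Fix a smooth unit vector field $V$ in the stable cone. Write
$$DfV=\lambda\,V\circ f+DfW,\qquad \lambda\neq0,\quad W\in E^u.$$
For $v\in E^u\setminus0$ and $i\in\mathbb Z$, put $z_i=f^i\Phi_v$. Define real functions $\omega_i,b_i$ by
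$$\omega_0(x)=\prod_{i<0}\frac{\lambda(z_i(x))}{\lambda(z_i(0))},\qquad \omega_{i+1}=\omega_i\,\lambda\circ z_i,\qquad b_iz_i'=\omega_i\,W\circ z_i.$$
The *template* of $v$ is
$$D_v=\sum_{i\ge0}b_i+\sum_{i<0}(b_i-\mathsf Tb_i),$$
where $\mathsf T$ takes the Taylor polynomial of degree $r-1$ at $0$.

On compact sets $|\omega_i|\asymp\|Df^i|E^s\|$, and $|b_i^{(k)}|\le C_k|\omega_i||Df^iv|^{k-1}$ for $i<0$. So the first sum converges in $C^1_{\rm loc}$, and by (3) the second converges in $C^\infty_{\rm loc}$. Both are continuous in $v$.

Since $b_i\Phi_v'=Df^{-i}(\omega_iV)-Df^{-i-1}(\omega_{i+1}V)$, taking unstable components and telescoping gives
$$\Big(\sum_{i\ge0}b_i\Big)\Phi_v'=\omega_0\,V^u\circ\Phi_v.\tag{4}$$
Reindexing gives
$$D_v(ax+b)\equiv a\,\omega_k(b)\,D_{v'}(x),\qquad v'=aDf^k\Phi_v'(b).\tag{5}$$
Write $D^*_w$, for $w\in E^s\setminus0$, for the templates of $f^{-1}$.

**Lemma 4.** If $E^s$ is rough, no $D_v$ agrees with an element of $\mathcal P$ on an interval. Moreover, for $|v|\asymp1$ and $a\ge1$,
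$$ca\le\operatorname{dist}_{C^0[-a,a]}(D_v,\mathcal P)\le Ca^{r-1}.\tag{6}$$

*Proof.* Suppose some $D_v$ does. Zooming in with (5) and taking a limit gives $v'$ with $D_{v'}\in\mathcal P$ on all of $\mathbb R$. The set of such $v'$ is closed and invariant, so it is everything.

By (4), $V^u$ is then uniformly smooth along unstable leaves. So is $E^s$, which is spanned by $V-V^u$. As $E^s$ is uniformly smooth along stable leaves, (F5) shows that it is smooth, a contradiction.

By compactness, the distance in (6) is $\asymp1$ for $a=1$. By (5), it is in general $\asymp a\|Df^{-k}|E^s\|$, where $a|Df^{-k}v|\asymp1$. Now use (3). ∎

**Lemma 5.** There is $\epsilon_0>0$ with the following property. Let $p,\tilde p$ be u-curves, with $\tilde p(\tilde s)$ on the local stable manifold of $p(s)$ at distance $\sigma_0\in(0,\epsilon_0]$. Let $S$ be the stable holonomy, read in the parameters, with $S(s)=\tilde s$.

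For $\ell\le\epsilon_0\sigma_0$ and $m=m(s,\ell)$, let $\sigma$ be the stable distance between $f^mp(s)$ and $f^m\tilde p(Ss)$. Then $\sigma\ge c\sigma_0\ell^{r-2}$, and $\sigma$ changes by a bounded factor when $s$ moves by at most $10\ell$. Furthermore,
$$\ell^{-1}S(s+\ell x)=P(x)+\sigma g(x),\qquad P\in\mathcal P,\quad \|g\|_{C^1[-10,10]}\le C.\tag{7}$$
As $\ell/\sigma_0\to0$, we have $g=\beta D_{v(s,\ell)}+o(1)$ uniformly on $[-10,10]$, for a number $|\beta|\asymp1$.

*Proof.* Near the relevant piece of $f^j\tilde p$, use coordinates $(\pi_j,\delta_j)$ defined as follows: a point is reached from $f^j\tilde p(\pi_j)$ by flowing along $V$ for time $\delta_j$. Put
$$S_j=\pi_j\circ f^jp,\qquad e_j=\delta_j\circ f^jp,\qquad \ell_j=|(f^jp)'|^{-1}.$$
Then $S_j\to S$, and $|e_j|$ is comparable to the stable distance at time $j$.

The functions $\delta_{j+1}\circ f$ and $\pi_{j+1}\circ f-\pi_j$ vanish on $\{\delta_j=0\}$. Dividing them by $\delta_j$ (Hadamard's lemma) and composing with $f^jp$ gives
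$$e_{j+1}=e_j\lambda_j,\qquad S_{j+1}-S_j=e_jB_j,$$
where $|\lambda_j|\asymp1$, $|\lambda_j^{(k)}|\le C_k\ell_j^{-k}$ and $|B_j^{(k)}|\le C_k\ell_j^{1-k}$.

Put $\Pi_j=\lambda_0\cdots\lambda_{j-1}$, so that $e_j=e_0\Pi_j$. Summing geometric series for the derivatives of $\log|\Pi_j|$ gives $|\Pi_j^{(k)}|\le C_k|\Pi_j|\ell_j^{-k}$.

Within $10\ell$ of $s$ we have $|e_0|\asymp\sigma_0$, $|\Pi_j|\asymp\|Df^j|E^s\|$ and $\sigma\asymp\sigma_0|\Pi_m|$. With (3), this proves the assertions about $\sigma$.

The derivatives of $e_0$ are bounded, so
$$|(e_jB_j)^{(k)}|\le C_k(\sigma_0+\ell_j)|\Pi_j|\ell_j^{1-k}.$$
Let $u_j(x)=(\ell\sigma)^{-1}(e_jB_j)(s+\ell x)$. For $j\ge m$ we obtain $\|u_j\|_{C^1}\le Ce^{-c(j-m)}$. For $j<m$ we use $\sigma_0+\ell_j\le C\sigma_0\ell_j/\ell$ and (3) to obtain
$$|u_j^{(r)}|\le C|\Pi_j/\Pi_m|\,(\ell/\ell_j)^{r-2}\le C2^{j-m}.$$
The $r$th derivative of $(\ell\sigma)^{-1}S_0(s+\ell x)$ is $O(\ell/\sigma_0)$. Now (7) follows on collecting in $P$ the Taylor polynomials of this last term and of the terms with $j<m$.

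On the curve $\{\delta_j=0\}$, the two Hadamard quotients are the coefficients of $DfV$ in the frame $(V,(f^{j+1}\tilde p)')$. Let $\ell/\sigma_0\to0$, and pass to a subsequence with $v(s,\ell)\to v$. For fixed $i=j-m$, both curves at time $j$ converge to $z_i$, and $\ell S'(s)(f^j\tilde p)'\to z_i'$.

Hence $\lambda_j\to\lambda\circ z_i$, $e_j/e_m(s)\to\omega_i$, and $u_j-\beta b_i\to0$, where $\beta=S'(s)e_m(s)/\sigma$. The geometric bounds above allow us to sum these limits. ∎

## 4. Resonance

If one of the bundles is smooth, put $\mathcal R=\emptyset$. In this section both are rough, and
$$\mathcal R=\{([v],[w])\in X\times Y:\ D_v\equiv\beta D_w^*\text{ on }\mathbb R\text{ for some }\beta\ne0\}.$$
By Lemma 4 and (5), $\mathcal R$ is closed and invariant under the diagonal affine action. Let $\Gamma\cong\mathbb Z^2\rtimes\mathbb Z$ be the group of all lifts to $\mathbb R^2$ of powers of $f$.

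**Lemma 6.** If $\mathcal R\neq\emptyset$, then $f$ is virtually reversible. More precisely, there are finitely many $C^\infty$ diffeomorphisms $R_i$ of $\mathbb R^2$, each inducing such a reversing conjugacy, for which the fibre of $\mathcal R$ over $[w]$ consists of the distinct points $[DR_iw]$. In particular, $\mathcal R$ is a compact $C^1$ submanifold, locally a graph over $Y$.

*Proof.* **The fibres are uniformly discrete.** Otherwise there are $v_k\ne v_k'$ of size $\asymp1$, at distance tending to $0$, with proportional templates. The holonomies $S_k$ from $\Phi_{v_k}$ to $\Phi_{v'_k}$ tend to the identity in $C^1[-1,1]$.

None of them equals the identity. This is clear if the two curves lie in one local leaf, and follows from Lemmas 4 and 5 otherwise. Choose $s_k$ with $\ell_k=|S_ks_k-s_k|>0$, and blow up both curves at $(s_k,\ell_k)$. In the limit we get $v,v'$ with proportional templates and $\Phi_v(x)=\Phi_{v'}(x\pm1)$.

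Thus $D_v(x+1)\equiv\beta D_v(x)$. So $D_v=P_1+u$, where $P_1$ is a polynomial of degree at most $r$ and $u(x+1)=\beta u(x)$.

The $(r+1)$st finite difference of $D_v$ equals $(\beta-1)^{r+1}u$. By (6) it grows at most polynomially. Hence $|\beta|=1$ or $u=0$, and in both cases $u$ is bounded. The distance in (6) is then either bounded or $\asymp a^r$, a contradiction.

The number of points in a fibre is therefore finite and upper semicontinuous. It is invariant, hence constant by minimality. So $\mathcal R\to Y$ is a finite covering.

**Topological conjugacies.** Lift the bundles to $\mathbb R^2$. Each component of $E^s\setminus0$ is then simply connected. So each lifted point of $\mathcal R$ lies on the graph of a unique continuous odd map $\hat R:E^s\setminus0\to E^u\setminus0$ whose graph projects into $\mathcal R$.

By uniqueness of path lifting, $\hat R$ commutes with the affine group. It is thus linear on fibres and covers a continuous map $R$ with $R\Psi_w=\Phi_{\hat Rw}$.

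The group $\Gamma$ acts on these maps on both sides, and there are finitely many left orbits. Hence there are a finite-index subgroup $\Gamma_0$ and a homomorphism $\chi:\Gamma_0\to\Gamma$ with $\hat Rg=\chi(g)\hat R$.

Put $\Lambda=\Gamma_0\cap\mathbb Z^2$, and take $g\in\Gamma_0$ lifting $f^k$ with $k>0$. The commutators $[g,\Lambda]$ have finite index in $\Lambda$, and $\Gamma/\mathbb Z^2\cong\mathbb Z$. Therefore $\chi(\Lambda)\subset\mathbb Z^2$. By periodicity $|\hat Rw|\asymp|w|$, so $\chi(g)$ lifts $f^{-m}$ for some $m>0$.

The map $\chi|_\Lambda$ extends to a rational matrix $N$ with $NL^k=L^{-m}N$, and $R-N$ is bounded. We have $N\neq0$, because $R$ maps leaves onto unbounded leaves. Since $L^k$ has no rational invariant line, $N$ is invertible.

Now $hRh^{-1}$ intertwines two hyperbolic affine maps and stays at bounded distance from $N$. It is therefore affine, since two such intertwiners at bounded distance coincide. So $R$ induces a topological conjugacy from $g$ on $\mathbb R^2/\Lambda$ to $\chi(g)$ on $\mathbb R^2/N\Lambda$.

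**Smoothness.** Let $g_1\in\Gamma_0$ have a fixed point $z$, with eigenvalues $a$ on $E^s$ and $b$ on $E^u$. At $Rz$, the map $\chi(g_1)$ has eigenvalue $a$ on $E^u$ and some eigenvalue $b'$ on $E^s$. For $w\in E^s(z)\setminus0$ and $v=\hat Rw$, (5) gives
$$D_v(x/a)\equiv(b'/a)D_v(x),\qquad D_w^*(x/a)\equiv(b/a)D^*_w(x).$$
These templates are proportional and nonzero modulo $\mathcal P$, so $b=b'$. By (F5), $R$ is smooth, and then $\hat R=DR|E^s$. Take one $R_i$ from each left orbit. ∎

For a u-curve $p$ and an s-curve $q$, put
$$d(s,\ell)=\min\big\{1,\operatorname{dist}\big(([v(s,\ell)],[w(s,\ell)]),\mathcal R\big)\big\},$$
with $d=1$ if $\mathcal R$ is empty.

**Lemma 7.** Let $\nu$ be a doubling probability measure on $[-1,1]$. For every $\delta>0$ there are $\epsilon,c,C>0$, depending also on the doubling constant, such that the following holds. If $d(s,1)\ge e^{-cN}$ for all $s$, then
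$$\nu\big\{s:\ \#\{0\le j\le N:\ d(s,2^{-j})<\epsilon\}\ge\delta N\big\}\le Ce^{-cN}.$$

*Proof.* After composing $R_i$ with an iterate of $f$, the curve $\tilde p=R_iq$ is a u-curve. By Lemma 6, it suffices to treat, for each $i$, the distance $d_j(s)$ in $X$ between $[2^{-j}p'(s)^u]$ and $[2^{-j}\tilde p'(s)^u]$. Note that $d_{j+1}\asymp d_j$. Fix a small $\epsilon_1>0$.

*Claim.* Let $J$ be a dyadic interval of length $2^{-j}$, and let $0<d\le\epsilon_1$. The dyadic intervals of length $2^{-j-k}$ in $J$ that meet
$$E=\{s\in J:\ d_j(s)\ge d,\ \ d_j(s),\dots,d_{j+k}(s)\le\epsilon_1\}$$
have total measure at most $Cd^{-C}2^{-ck}\nu(J)$.

To prove this, blow up to assume $j=0$. After applying one of boundedly many iterates to one of the curves, we may assume that $p'(s)^u$ and $\tilde p'(s)^u$ are themselves close.

Let $S$ be the local stable holonomy and $\sigma_0(s)$ the stable distance. The product formula for the derivative of a holonomy gives
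$$d_0\le C\big(|S-\mathrm{id}|+\sigma_0+|S'-1|\big).$$
For $s\in E$, the orbits of $p(s)$ and $\tilde p(s)$ stay close until time $m(s,2^{-k})$. So the intervals in question lie in $\{|S-\mathrm{id}|\le\tau\}$, where $\tau=C2^{-k}$.

Take a dyadic interval $J'$ of length $\asymp c'd$ that meets $E$, where $c'$ is a small constant. We may assume $\tau\le c'd$, since otherwise the claim is trivial. On $J'$ we have $d_0\ge d/2$ and $|S-\mathrm{id}|\le Cc'd$. There are two cases.

* Suppose $\sigma_0\le c'd$ somewhere on $J'$. Then $\sigma_0\le Cc'd$ on all of $J'$, so $|S'-1|\ge cd$ there. The sublevel set is an interval of length at most $C\tau/d$.
* Suppose $\sigma_0> c'd$ on $J'$. Apply (7) to a subinterval of length $\ell\le c''d$, rescaled to $[0,1]$. By Lemma 4, the rescaling $u=P_1+\sigma g$ of $S-\mathrm{id}$ satisfies $\|u\|_{C^0}\ge c\sigma$. Hence $\|u\|_{C^1}\le C\|u\|_{C^0}$. So the subinterval contains an interval of length $c\ell$ on which $|S-\mathrm{id}|\ge cd\ell^{r-1}$. By doubling, a fixed proportion of the measure is removed at each scale between $(C\tau/d)^{1/(r-1)}$ and $c''d$.

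In both cases the relative measure in $J'$ is at most $Cd^{-C}\tau^c$. This proves the claim.

Call a maximal interval of indices $j\le N+k_0$ with $d_j\le\epsilon_1$ a *run*. If $\epsilon=\epsilon_1C^{-k_0}$, every $j\le N$ with $d_j<\epsilon$ lies in a run of length at least $k_0$. A run that does not start at $0$ starts with $d_j\ge\epsilon_1/C$.

Prescribe runs of length at least $k_0$ and of total length at least $\delta N$. Applying the claim successively, the probability that they all occur is at most
$$(\inf d_0)^{-C}\,C^{N/k_0+2}\,2^{-c\delta N}.$$
There are at most $C_{k_0}e^{CN\log k_0/k_0}$ prescriptions. Choose $k_0$ large, and then choose the constant $c$ in the hypothesis small. ∎

**Lemma 8.** If $([v],[w])\notin\mathcal R$, then $D_v$ and $D_w^*$ are linearly independent modulo $\mathcal P$ on every interval.

*Proof.* Suppose they are dependent on an interval, which we may take to be $[-2,2]$. Let $p=\Phi_v$ and $q=\Psi_w$. Since $\mathcal R$ is closed and invariant, $\inf_{|s|\le1} d(s,1)>0$.

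By (5), every limit of blow-ups as $\ell\to0$ has proportional templates on all of $\mathbb R$. So $d(s,\ell)\to0$ uniformly for $|s|\le1$. This contradicts Lemma 7 for Lebesgue measure. ∎

## 5. The main estimate

Fix a Markov partition with small rectangles. A *Markov pair* consists of a u-curve $p$, an s-curve $q$ and a probability measure $\nu$ on $[-1,1]$ such that:

* $p$ meets each local stable manifold at most once, and $q$ meets each local unstable manifold at most once;
* local unstable holonomy carries $q([-1,1])$ onto a full stable cross-section of a rectangle;
* $\log(d\nu/d\nu_q)$ is Lipschitz, with its constant counted among the bounds.

**Proposition 9.** There are $c,C>0$ with the following property. If a Markov pair satisfies $\inf_s d(s,1)\ge e^{-cn}$, and if $\rho(A)=0$ and $\|A\|_{\rm Lip}\le1$, then
$$\Big|\int A\circ f^n\circ p\,d\nu\Big|\le Ce^{-cn}.$$

The backward itineraries of $q$ divide $[-1,1]$ into cylinders $I_a$. A child has length and measure comparable to those of its parent. For some $\varrho<1$, descendants $k$ generations below $I$ have length at most $C\varrho^k|I|$. By (F3), there are weights $\pi(b)$ with
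$$\nu(I_a)\le Ce^{-c|a|},\qquad \nu(I_{ab})\le\nu(I_a)\pi(b),\qquad \sum_{|b|=k}\pi(b)\le C.\tag{8}$$

Suppose $a,\tilde a$ have the same length and the same last letter. Unstable holonomy at time $-|a|$ gives an increasing map $K=K_{a\tilde a}$, defined near $I_a$, with $K(I_{ab})=I_{\tilde ab}$ for all $b$. By bounded distortion and (F3),
$$\operatorname{osc}_{3I_{ab}}\log K'+\operatorname{osc}_{I_{ab}}\log\frac{dK^*\nu}{d\nu}\le Ce^{-c|b|}.\tag{9}$$

### Step 1. Reduction to one frequency band

If both bundles are smooth, then $\nu$ has a Lipschitz density by (F4). The proposition follows from (F2) after cutting off near the endpoints. So assume that at least one bundle is rough.

If $E^u$ is smooth, reparametrise so that $h^s\circ q$ is affine. Every $K$ is then a translation.

We shall prove
$$\Big|\int G\,d\nu\Big|\le C\xi^{-c}\qquad\text{whenever }\inf_sd(s,1)\ge\xi^{-c},\tag{10}$$
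for large $\xi$ and the following functions $G$.

*Case 1: $E^s$ is rough.* Let $F$ be $A\circ f^n\circ p$ times a fixed cutoff equal to $1$ near $[-1,1]$. Let $G=F*\xi\varphi(\xi\,\cdot)$ be a Littlewood–Paley piece, where $\hat\varphi$ is smooth and supported in $\{1/2\le|\zeta|\le2\}$.

For small $c'$, the frequencies below $e^{c'n}$ contribute exponentially little in supremum norm, by (F2). For large $C'$, so do those above $e^{C'n}$, since $\operatorname{Lip}F\le Ce^{Cn}$. Only $O(n)$ pieces remain, so (10) suffices.

*Case 2: $E^s$ is smooth.* Reparametrise so that $h^u\circ p$ is affine, and let $G(s)=e^{i\xi s}$. Approximate the Hölder function $A\circ h^{-1}$, which has zero mean, by its Fejér sum of degree $e^{c'n}$.

Up to an exponentially small error, the character with index $k\ne0$, composed with $L^nh\,p$, is a constant multiple of $e^{\pm i\xi s}$. Here $\xi\ge ce^{cn}/|k|$, because the eigendirections of $L$ have quadratic irrational slope. For small $c'$, (10) again suffices.

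**Parameters.** Put
$$T=\log\xi,\qquad j_0=\lfloor c_0T\rfloor,\qquad \theta=e^{-c_1\delta T},$$
where $c_0,c_1$ are small constants. We shall choose $\delta$ small, then $\epsilon$ from Lemma 7, then $\eta$ small, and finally take $\xi$ large. Constants in Steps 3–5 do not depend on $\delta,\epsilon,\eta$ unless indicated.

### Step 2. Energy

Let $\mathcal B$ be the Hilbert space of functions in $L^2((1+z^2)^{-2}dz)$ whose Fourier transform is supported in $\{1/2\le|\zeta|\le2\}$. Convolution with a Schwartz function is bounded on this weighted space. Hence
$$\|\partial U\|\asymp\|U\|,\qquad |U(0)|\le C\|U\|\qquad(U\in\mathcal B),$$
and translation by $t$ is $e^{t\partial}$.

Define the bounded map $\phi:[-1,1]\to\mathcal B$ by $\phi(s)(z)=G(s+z/\xi)$.

For a cylinder $I$, let $\nu_I$ be the normalised restriction of $\nu$. Let $\mathbb E_k$ be conditional expectation on the descendants $k$ generations below $I$. Put $\mathbb D_0=\mathbb E_0$ and $\mathbb D_k=\mathbb E_k-\mathbb E_{k-1}$. For scalar or $\mathcal B$-valued $\psi$, define
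$$\|\psi\|_I^2=\sum_{k\ge0}\varrho^k\|\mathbb D_k\psi\|^2_{L^2(\nu_I)}=(1-\varrho)\sum_{k\ge0}\varrho^k\|\mathbb E_k\psi\|^2_{L^2(\nu_I)}.$$
Orthogonality gives
$$\sum_{I'\text{ child of }I}\nu_I(I')\|\phi\|_{I'}^2=\|\phi\|_I^2+(\varrho^{-1}-1)\|\phi-\mathbb E_0\phi\|_I^2.\tag{11}$$

For a scalar function $Q$, put $[Q]_I=\sup_I|Q|+|I|\operatorname{Lip}_IQ$. Then, for every $k\ge1$,
$$\|Q\psi\|_I\le C[Q]_I\|\psi\|_I,\qquad \operatorname{osc}_IQ\le C^k\|Q-\mathbb E_0Q\|_I+C\varrho^k[Q]_I.\tag{12}$$
The first inequality follows from the identity
$$\mathbb E_k(Q\psi)=\mathbb E_kQ\,\mathbb E_k\psi+\sum_{l>k}\mathbb E_k(\mathbb D_lQ\,\mathbb D_l\psi),$$
the bound $|\mathbb D_lQ|\le C\varrho^l[Q]_I$, and Cauchy–Schwarz. The second follows by comparing $Q$ with $\mathbb E_kQ$.

Let $\ell_I$ be the power of $2$ in $[|I|,2|I|)$. Call a cylinder $I$:

* *small* if $\|\phi\|_I^2\le\theta$;
* *flat* if it is not small and $\|\phi-\mathbb E_0\phi\|_I\le\eta^2\|\mathbb E_0\phi\|$;
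* *resonant* if $d(s,\ell_I)<\epsilon$ for all $s\in I$;
* *terminal* if it is the first on its branch with $|I|\le1/\xi$;
* *bad* if it is terminal and has at most $\delta T$ non-flat and at most $\delta T$ resonant proper ancestors.

Each dyadic scale corresponds to boundedly many ancestors. So Lemma 7 provides $\epsilon$ such that the terminal cylinders with more than $\delta T$ resonant ancestors have total measure at most $C_\delta e^{-c_\delta T}$.

If $I$ is neither small nor flat, then (11) is at least $(1+c\eta^4)\|\phi\|_I^2$. Iterate (11), stopping each branch at its first small or terminal cylinder. Since $\phi$ is bounded, we get
$$\Big|\int G\,d\nu\Big|^2\le C\theta+C(1+c\eta^4)^{-\delta T}+C_\delta e^{-c_\delta T}+C\sum_{I\text{ bad}}\nu(I).\tag{13}$$
It remains to bound the last sum.

### Step 3. Comparing bad cylinders

Write a bad cylinder as $I_{ab}$ with $|a|=j_0$, and let $s_a$ be its left endpoint. Fix $b$, and put $N=j_0+|b|\le CT$.

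Call $j\in[j_0,N)$ *exceptional* if $j<j_0+\delta T$, or $j>N-\delta T$, or the ancestor of generation $j$ is non-flat or resonant. There are at most $4\delta T+2$ exceptional generations.

Sort the words $a$ into classes by fixing:

* the last letter and the set of exceptional generations;
* $\log|I_{ab}|$, up to an error $\theta$;
* the integer $m=m(s_a,1/\xi)$;
* the points $\xi^{-1}(f^mp)'(s_a)$ and $\xi^{-1}(f^{-N}q)'(s_a)$ of $TM$, up to a sufficiently small error depending on $\eta$.

There are at most $C_\eta Te^{C\delta\log(1/\delta)T}$ classes.

Take $a,\tilde a$ in one class. Let $I_j$ be the ancestor of $I_{ab}$ of generation $j$, and let $K=K_{a\tilde a}$, so that $Ks_a=s_{\tilde a}$. We define a second map $S=S_{a\tilde a}$ and two separations.

* If $E^s$ is rough, $S$ is the local stable holonomy between the pieces of $f^mp$ near $s_a$ and $s_{\tilde a}$, continued along $p$. Let $\sigma_j$ be the stable distance between $f^{m_j}p(s_a)$ and $f^{m_j}p(Ss_a)$, where $m_j=m(s_a,|I_j|)$.
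* If $E^s$ is smooth, $S$ is the translation taking $s_a$ to $s_{\tilde a}$, and $\sigma_j=0$.
* If $E^u$ is rough, $\sigma_j^*$ is the unstable distance between $f^{-j}q(s_a)$ and $f^{-j}q(s_{\tilde a})$. Otherwise $\sigma^*_j=0$.

We have $S_{a'a''}S_{aa'}=S_{aa''}$, and likewise for $K$. Put
$$\Delta_j(a,\tilde a)=\xi\operatorname{osc}_{I_j}(S-K)+\xi|I_j|(\sigma_j+\sigma_j^*).$$
By the choice of classes, the maps $S$ and $K$, rescaled by $\xi$ about $s_a$ and $s_{\tilde a}$, are both close to the identity. Thus
$$\Delta_N\le\eta,\qquad \xi|Ss_a-Ks_a|\le\eta.\tag{14}$$

**Claim A.** Suppose $j_0\le j<N$ and $\Delta_{j+1}\le\eta$. Put $I=I_j$ and $Q=\xi(S^{-1}K-\mathrm{id})$. Then
$$\xi|I|\Big(\sup_{3I}|S'-K'|+\sigma_j+\sigma_j^*\Big)\le C\eta,\qquad [Q]_I\le C\eta.\tag{15}$$
If $I$ is not resonant, then also
$$\Delta_j\le C_\epsilon\,\xi\operatorname{osc}_I(S-K).\tag{16}$$

*Proof.* The separations change by bounded factors from generation $j+1$ to $j$. This gives their bound in (15). In particular they are $O(\eta)$. So $S$ and $K$ are defined on $3I$, and $S',K'\asymp1$ there by bounded distortion.

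Suppose $E^s$ is rough, and run the two orbits backwards from time $m_j$. If their stable distance stays below $\epsilon_0$ down to time $0$, then $S=\mathrm{id}$ and $\sigma_j=0$, because $p$ meets local stable manifolds only once. Otherwise the distance is $\asymp\epsilon_0$ at some time. Blow up at that time and apply Lemma 5. The relative scale of $I$ tends to $0$ with $\eta$.

Argue in the same way for $K$. When a bundle is smooth, the corresponding map is affine and its term below is absent. For $s\in I$ and $\ell=\ell_I$ we obtain
$$\ell^{-1}(S-K)(s+\ell x)=P(x)+\sigma_jg(x)+\sigma_j^*g^*(x).\tag{17}$$
Here $P\in\mathcal P$, and $g,g^*$ are bounded in $C^1$. Up to errors that tend to $0$ with $\eta$, they are multiples of $D_{v(s,\ell)}$ and $D^*_{w(s,\ell)}$ with coefficients of size $\asymp1$.

On the interval corresponding to $I_{j+1}$, the oscillation of $P$ is at most $C\eta/(\xi|I|)$. Norms on $\mathcal P/\mathbb R$ are equivalent, so the same bound holds for $P'$ on $[-10,10]$. This proves the first part of (15). With (14), it gives $|Q|\le C\eta$.

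By (7), $|S'(s_1)-S'(s_2)|\le C(|s_1-s_2|/|I|+\sigma_j)$ on $3I$. Inserting this in
$$Q'=\xi\Big(\frac{K'}{S'\circ(\mathrm{id}+Q/\xi)}-1\Big)$$
proves the second part.

If $I$ is not resonant, choose $s\in I$ with $d(s,\ell_I)\ge\epsilon$. By Lemmas 4 and 8 and compactness, the templates present in (17) are uniformly independent modulo $\mathcal P$ on the interval corresponding to $I$. For $\eta$ small in terms of $\epsilon$, this gives $\operatorname{osc}_I(S-K)\ge c_\epsilon|I|(\sigma_j+\sigma_j^*)$, and (16) follows. ∎

### Step 4. Cancellation

**Claim B.** If $\Delta_{j+1}\le\eta$ and $j$ is not exceptional, then $\Delta_j\le\eta$.

*Proof.* Put $I=I_j$ and $\tilde I=K(I)$. Both are flat. Since $j$ is not exceptional and $c_1$ is small, we have $1/(\xi|I|)\le C\theta$.

By (9), (15) and the choice of classes, $K'$ and $S'$ equal $1+O(\theta)$ on $3I$, and $K^*\nu_{\tilde I}=(1+O(\theta))\nu_I$.

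We first show that, for a constant $\beta$ with $|\beta|=1$,
$$\phi(Ks)=\beta e^{Q(s)\partial}\phi(s)+O(\theta)\qquad\text{in }\mathcal B,\text{ uniformly for }s\in I.\tag{18}$$
In Case 2 this is an exact identity.

In Case 1 we have $m_j\le n$. Otherwise $F$ would be $C/|I|$-Lipschitz on $3I$. As $\int\varphi=0$, this would give $|\phi(s)(z)|\le C\theta(1+|z|)$, and $I$ would be small.

Hence $F\circ S=F+O(\sigma_j)=F+O(\theta)$ on $3I$. For $t\in2I$, consider
$$G(St+z/\xi)=\int F(y)\,\xi\varphi\big(\xi(St-y)+z\big)\,dy.$$
The region $y\notin S(3I)$ contributes $O(\theta(1+|z|))$. On the rest, substitute $y=Sx$ and use $St-Sx=(1+O(\theta))(t-x)$. This gives
$$G(St+z/\xi)=G(t+z/\xi)+O\big(\theta(1+|z|)\big).$$
Taking $t=S^{-1}Ks$ proves (18).

Let $U$ and $\tilde U$ be the means of $\phi$ on $I$ and $\tilde I$. Flatness gives $\|U\|^2\ge\theta/2$. So for large $\xi$, errors $O(\theta)$ are at most $\eta^2\|U\|$.

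Expand the exponential, and use (12), (15) and the flatness of $I$:
$$\|e^{Q\partial}\phi-U-Q\,\partial U\|_I\le C\eta^2\|U\|.$$
The map $K$ matches descendants, and matches their weights up to a factor $1+O(\theta)$. So the flatness of $\tilde I$ gives
$$\|\phi\circ K-\tilde U\|_I\le\eta^2\|\tilde U\|+C\theta.$$
With (18), these two estimates give $\|\tilde U\|\le C\|U\|$, and then
$$\|U+Q\,\partial U-\bar\beta\tilde U\|_I\le C\eta^2\|U\|.$$

Project orthogonally off the constants, and use $\|\partial U\|\ge c\|U\|$. We obtain
$$\|Q-\mathbb E_0Q\|_I\le C\eta^2.$$
Now take $k$ to be a small multiple of $\log(1/\eta)$ in (12). This gives $\operatorname{osc}_IQ\le C\eta^{1+c}$.

Finally, $\xi(K-S)=Q+O(\theta)$. So (16) yields $\Delta_j\le C_\epsilon\eta^{1+c}\le\eta$. ∎

### Step 5. Counting

A *$j$-cluster* is a subset of a class on which $\Delta_j\le\eta$ for all pairs. By (14), each class is an $N$-cluster. By Claim B, a $(j+1)$-cluster is a $j$-cluster unless $j$ is exceptional.

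**Claim C.** Every $(j+1)$-cluster is a union of at most $C$ many $j$-clusters.

*Proof.* Fix a member $a_0$, with ancestor $I$ of generation $j$. For each member $a$, let $S_a,K_a,Q_a$ be the objects attached to the pair $(a_0,a)$. Let $\bar\sigma_a,\bar\sigma_a^*$ be the two separations, now taken with signs along the leaves.

Rescale $I$ to $[0,1]$. By (15) and Arzelà–Ascoli, the triples
$$\eta^{-1}\big(Q_a,\ \xi|I|\bar\sigma_a,\ \xi|I|\bar\sigma_a^*\big)$$
lie in a fixed compact subset of $C^0[0,1]\times\mathbb R^2$. Moreover,
$$(S_{a\tilde a}-K_{a\tilde a})\circ K_a=S_{\tilde a}\circ(\mathrm{id}+Q_a/\xi)-S_{\tilde a}\circ(\mathrm{id}+Q_{\tilde a}/\xi).$$
Separations are comparable along a cylinder by Lemma 5. So $\sigma_j(a,\tilde a)\le C|\bar\sigma_a-\bar\sigma_{\tilde a}|$, and likewise for $\sigma_j^*$.

Thus $\Delta_j(a,\tilde a)$ is at most $C\eta$ times the distance between the two triples. Cover the compact set by sets of diameter $1/C$. ∎

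**Claim D.** A $j_0$-cluster has at most one element.

*Proof.* In such a cluster, $\sigma_{j_0}+\sigma^*_{j_0}\le e^{Cj_0}/\xi$. Returning to time $0$ multiplies these distances by at most $e^{Cj_0}$. If $c_0$ is small, they remain below $\xi^{-1/2}$.

If $E^u$ is rough, this forces $Ks_a=s_a$. If $E^s$ is rough, it forces $Ss_a=s_a$. In either case (14) gives $|s_a-s_{\tilde a}|\le\eta/\xi$. Left endpoints of distinct terminal cylinders are at least $c/\xi$ apart, so $a=\tilde a$. ∎

Each class therefore has at most $C^{4\delta T+2}$ elements. Summing over classes and over $b$ with (8), we get
$$\sum_{I\text{ bad}}\nu(I)\le C_\eta T^2\,e^{C\delta\log(1/\delta)T}\,e^{-cc_0T}.$$
For small $\delta$, this decays exponentially in $T$. With (13), it proves (10), and hence Proposition 9. ∎

## 6. Proofs of the theorems

Let $\gamma$ parametrise $\{H=0\}$ by arclength. By (F3), away from unstable tangencies,
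$$\mu_H=|e^uH|^{-1}\nu_\gamma.$$

### The set $\mathcal U$

Off the tangencies, define the $C^1$ curve $\jmath(s)=([\gamma'(s)^u],[\gamma'(s)^s])$ in $X\times Y$. Let $\mathcal U$ consist of those $H$ with regular value $0$ for which all tangencies are quadratic and $\jmath$ is nowhere tangent to $\mathcal R$.

Near a quadratic stable tangency at $s=0$, write $\gamma'^u=t(s)e^u$, where $t$ has a simple zero. Represent $[\gamma'^u]$ by a vector $Df^m\gamma'^u$ of size $\asymp1$.

We have $\sum_{i\le m}|(f^i\gamma)'|\le C$. So the base point of this vector has bounded velocity, and its logarithmic length has derivative $t'/t+O(1)$. Thus
$$\jmath'=(t'/t)(Z,0)+O(1),$$
where $Z$ generates the scalings. Near an unstable tangency the same holds with $(0,Z)$.

The manifold $\mathcal R$ is locally a graph over $Y$ and is tangent to $(Z,Z)$. Hence both $(Z,0)$ and $(0,Z)$ make a uniformly positive angle with it. This has two consequences.

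First, $\mathcal U$ is $C^2$-open. Non-tangency to $\mathcal R$ is automatic near the tangencies, and it is a $C^1$-open condition on the compact remainder of $\jmath$.

Second, let $H\in\mathcal U$. Let $E_\tau$ be the set where $\gamma'$ makes an angle at most $\tau$ with $E^s$ or $E^u$, or where $\operatorname{dist}(\jmath,\mathcal R)\le\tau$. Using $\log|s|$ as the parameter near each tangency, we see that
$$E_\tau\text{ is covered by }O(\log(1/\tau))\text{ intervals of length }O(\tau).\tag{19}$$

For density, add to $H$ a linear combination of $1,\cos2\pi x,\sin2\pi x,\cos2\pi y,\sin2\pi y$. The 1-jets of these functions span at every point. By parametric transversality, for almost all coefficients $0$ is a regular value of $H$, of $(H,e^uH)$ and of $(H,e^sH)$. For the last two maps $C^1$ regularity suffices, since source and target have equal dimension.

Suppose $\jmath(s)\in\mathcal R$. Then a lift $z$ of $\gamma(s)$ is fixed by one of the countably many maps $R=gR_i$ with $g\in\Gamma$, and
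$$H(z)=0,\qquad dH_z(e^s+DR\,e^s)=0.$$
Since $DR$ exchanges $E^s$ and $E^u$, we have $DR\ne I$ at fixed points. So the fixed set of $R$ lies locally in a smooth curve. At each point of that curve, the two equations are independent affine conditions on the coefficients. Hence for almost all coefficients $\jmath$ misses $\mathcal R$, and the perturbed function lies in $\mathcal U$.

### Mass near an unstable tangency

Near a quadratic unstable tangency, $\Sigma=\{e^uH=0\}$ is a $C^1$ curve transverse to $E^u$, and $y=H|_\Sigma$ is a coordinate on it. Let $x$ be unstable arclength measured from $\Sigma$.

After changing the sign of $H$ if necessary, $-\partial_x^2H\asymp1$. Also $\rho\asymp dx\,d\nu_\Sigma(y)$. Therefore
$$\delta^{-1}\operatorname{Leb}\{x:|H(x,y)|\le\delta\}\le C|y|^{-1/2},\tag{20}$$
and for $y>0$ the left side has a limit $\asymp y^{-1/2}$ as $\delta\to0$.

Suppose that
$$\nu_\Sigma[-u,u]\le Cu^a\quad\text{for some }a>1/2.\tag{21}$$
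By dominated convergence, $\mu_H$ exists near the tangency. It gives mass $O(u^{2a-1})$ to the $u$-neighbourhood of the tangency. Outside that neighbourhood $\mu_H\le Cu^{-1}\nu_\gamma$, and $\nu_\gamma(I)\le C|I|^c$ for intervals $I$. Taking $u$ to be a small power of $|I|$ gives
$$\mu_H(I)\le C|I|^c.\tag{22}$$

### Proof of Theorem 1

In case (a), choose $1/2<a<1/\kappa_+$. Periodic measures are dense among invariant measures, so $\log J^u+a\log J^s$ has positive integral for every invariant measure. Its Birkhoff sums are then uniformly bounded below, and (2) gives (21).

In case (c), the differentiation theorem for measures gives $\nu_\Sigma[t-u,t+u]\le C_tu$ for almost every $t$. This is (21) for $H-t$.

In case (b), (22) holds directly on the relevant part of the curve. So (22) is available in all three cases.

By mollification and subtraction of a constant, we may assume that $A$ is Lipschitz and $\rho(A)=0$. Put $\tau=e^{-\varepsilon n}$ with $\varepsilon$ small, and discard the intervals in (19). Divide the rest of the curve into $O(n)$ short arcs.

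Slide each arc along unstable leaves onto a stable leaf. Subdivide it by the $f^k$-images of full stable cross-sections, where $k=\lfloor C_1\varepsilon n\rfloor$, and discard the incomplete end pieces. The pieces have lengths between $\tau^{C_3}$ and $\tau^{C_2}$, and $C_2$ can be made as large as we wish by increasing $C_1$. By (22), the discarded mass is exponentially small.

Let $J=[s-\ell,s+\ell]$ be a remaining piece. On it, $|e^uH|$ is constant up to a factor $1+O(\tau)$, and $B$ is constant up to $O(\tau^\alpha\|B\|_{C^\alpha})$.

After $m_1=O(\log(1/\tau))$ iterates, the curve $p_1(x)=f^{m_1}\gamma(s+\ell x)$ is tangent to the unstable cone. If $C_2$ is large, then
$$|p_1'|\ge\ell\tau^C,\qquad |p_1^{(i)}|\le C_i(\ell\tau^{-C})^i\le C_i|p_1'|\quad(i\ge2).$$
By bounded distortion, bounds of the last form persist under iteration while the curve is short. So for some $m\le C\varepsilon n$, the curve $p(x)=f^m\gamma(s+\ell x)$ is a short u-curve with uniform bounds. In the same way, $q(x)=f^{-k}\gamma(s+\ell x)$ is an s-curve with uniform bounds.

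Let $\nu$ be $\nu_\gamma|_J$, rescaled and normalised. By (F3) and bounded distortion, $(p,q,\nu)$ is a Markov pair, with bounds independent of $\varepsilon$ and $n$.

The set $\mathcal R$ is invariant under scaling, and scaling by $\ell$ changes distances by a factor at most $\ell^{-C}$. Hence this pair satisfies
$$d(x,1)\ge\tau\ell^C\ge e^{-C\varepsilon n}.$$
For small $\varepsilon$, Proposition 9 applies with $n-m$ in place of $n$. Summing over $J$ gives (1). ∎

### Proof of Theorem 2

Since $\kappa_+\ge2$, there is an ergodic measure for which $2\log J^u+\log J^s$ has nonpositive integral. For a typical point $z$, the backward Birkhoff sums of this function are bounded above along a subsequence. This follows from Birkhoff's theorem if the integral is negative, and from Atkinson's recurrence theorem [At] if it is zero. The same then holds at every point of the dense leaf $W^u(z)$.

Choose an arbitrarily small $t$ such that the point $y=t$ of $\Sigma$ lies on this leaf. By (2) and doubling, $\nu_\Sigma[t,t+u]\ge cu^{1/2}$ along a sequence $u\to0$. Therefore
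$$\int_{y>t}(y-t)^{-1/2}\,d\nu_\Sigma(y)=\infty.$$
By Fatou's lemma and the limit in (20), $\delta^{-1}\rho\{|H-t|\le\delta\}\to\infty$. The contribution from outside any neighbourhood of the tangencies stays bounded.

So any conditional measure for $H-t$ is carried by the finitely many tangencies. Its iterates cannot converge to a nonzero multiple of $\rho$.

For an example, use eigencoordinates near a fixed point of a linear map with eigenvalues $\lambda>1$ and $\lambda^{-1}$. Modify it to
$$(x,y)\mapsto\big(\lambda x,\ \lambda^{-1}y-\chi(x)\psi(y)\big).$$
Here $\chi,\psi$ have small support, $0\le\chi\le1=\chi(0)$, $\psi(0)=0$, and $\lambda^{-1}-1<\psi'<\lambda^{-1}$.

The derivative is triangular, with one diagonal entry $\lambda$ and the other in $(0,1)$. So the map is Anosov. If $\psi'(0)$ is close to $\lambda^{-1}$, then $\kappa(0)>2$. Both properties survive $C^1$-approximation by analytic maps. ∎

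### Proof of Theorem 3

If $f$ is not virtually reversible, then $\mathcal R=\emptyset$ by Lemma 6, and $\mathcal U$ is as stated.

A reversing conjugacy makes the set of values $\kappa(z)$ invariant under inversion. This forces $\kappa_-\kappa_+=1$. It also forces, for any given periodic point $z$, one of the countably many equations $\kappa(z)\kappa(z')=1$. Locally in $f$, each such equation defines a closed nowhere dense set, because periodic eigenvalues can be perturbed independently. ∎

### A reversible example

Let $R(x,y)=(y,x)$ and $L(x,y)=(3x-y,x)$, so that $RLR=L^{-1}$. For $g$ close to the identity, $f=gLRg^{-1}R$ is Anosov and satisfies $RfR=f^{-1}$.

Take a periodic orbit of $L$ disjoint from its $R$-image. Let $g$ be supported near one of its points, and fix that point with Jacobian different from $1$. Then $f$ has no absolutely continuous invariant measure. Hence $R_*\rho$, which is the SRB measure of $f^{-1}$, differs from $\rho$.

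The function $H=\sin2\pi(x-y)$ has no tangencies. For $\mu_H$-almost every point of the diagonal, the backward orbit equidistributes to $\rho$, because this property is constant along unstable leaves. By symmetry, the forward orbit equidistributes to $R_*\rho$. So conditional mixing fails for this transverse curve.
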